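# Exact exponents and spins of non-scalar cluster correlations in 2D percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probabilities that $N$ distinct critical clusters join two small neighborhoods can be combined according to the Young diagrams of $\mathcal S_N$. These combinations generally carry signs, and their exponents have been predicted by field theory and estimated by simulation. We treat them rigorously, for every $N$ and every diagram, for site percolation on the triangular lattice. Each correlator either decays at least as fast as an explicit threshold power, or behaves as $r^{-2\Delta_p}\cos 2p\theta$ up to a slowly varying factor. We determine the spin $p$ for generic local weights. This establishes the exponents $23/16$, $3$ and $11/3$, and shows that the rule conjectured for the plane by Tan, Couvreur, Deng and Jacobsen fails from $N=4$ on. For four suitably placed aligned points with no weight, the $[2,2]$ exponent is $21/4$ rather than $87/16$.

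---

At the percolation threshold, the probability that $N$ distinct clusters join two distant neighborhoods decays as a power of the distance. Recording which point is joined to which gives $N!$ probabilities. Conformal field theory identifies their Young-symmetrized combinations with two-point functions of operators that may carry spin. On a cylinder, Couvreur, Jacobsen and Vasseur [1] predicted the dimensions

$$\Delta_p=\frac{4N^2-1}{12}+\frac{3p^2}{4N^2},\tag{1}$$

with $p$ determined modulo $N$ by the indices (sums of descents) of the standard tableaux. Tan, Couvreur, Deng and Jacobsen [2] simulated the plane up to $N=4$. They conjectured that in the plane $p$ is the smallest index itself, with no reduction modulo $N$. The simulations were later extended to four and five dimensions [3].

Rigorous work has concentrated on positive quantities. The value $\Delta_0$ is the $2N$-arm exponent of Smirnov and Werner [4], sharpened in [5,6]. Logarithmic correlations [7] and annulus crossing formulae [8] have also been established. Three-point constants for operators with spin have been proposed [9]. The bootstrap theorem of [10] covers diagonal fields in simple loop ensembles, and lists percolation and non-diagonal fields as work in progress. The difficulty with signed correlators is that they can be smaller, by a power of the distance, than each of their terms. Convergence of those terms to a scaling limit does not give their exponent.

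In this Letter we control these cancellations on the lattice and find which $p$ occurs in the plane. The proofs are in the Supplemental Material (SM).

*Observables.* We consider critical site percolation on the triangular lattice, with the imaginary axis a lattice line. Fix $N\ge2$ distinct sites $x_1,\dots,x_N$. The second neighborhood is their mirror image translated by a lattice vector $z=re^{i\theta}$, so $y_k=z-\bar x_k$. For sites on the imaginary axis this is a plain translate, as in [2].

We allow a *local weight* $w$, meaning a real function of the states of finitely many sites. Let $w'$ be its image under $x\mapsto z-\bar x$. For $\sigma\in\mathcal S_N$ put

$$\mathbb P_\sigma(z)=\mathbb E\big[ww';\ x_k\leftrightarrow y_{\sigma(k)}\text{ for all }k,\text{ in }N\text{ distinct open clusters}\big].$$

Let $U_\lambda$ be the real orthogonal irreducible representation with Young diagram $\lambda$, and let $v$ be a real unit vector in it. Define

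$$\mathbb P_\lambda=\sum_\sigma\varphi(\sigma)\,\mathbb P_\sigma,\qquad \varphi(\sigma)=(v,U_\lambda(\sigma)v).\tag{2}$$

Up to normalization, the observables $\mathbb P_{N\rm s}$, $\mathbb P_{N\rm a}$, $\mathbb P_{3\rm m}$ and $\mathbb P_{4\rm m2}$ of [2] have this form with $w=1$. We call the data *aligned* if all $x_k$ lie on the imaginary axis and $w$ is mirror symmetric.

*Critical exponents and conformal spin.* Set $\Delta_*=2$ for $N=2$, and $\Delta_*=\Delta_0+1$ for $N\ge3$.

**Theorem 1.** For any sites, weight, $\lambda$ and $v$, exactly one of the following holds as $r\to\infty$.

(a) There are an integer $p\ge0$ with $\Delta_p<\Delta_*$ and a positive slowly varying function $\ell$ such that, uniformly in $\theta$,

$$\mathbb P_\lambda(z)=\ell(r)\,r^{-2\Delta_p}\,[\cos 2p\theta+o(1)].\tag{3}$$

(b) $|\mathbb P_\lambda(z)|\le r^{-2\Delta_*+o(1)}$.

Slow variation means that $\ell(cr)/\ell(r)\to1$ for every $c>0$. It implies $\ell(r)=r^{o(1)}$.

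The angle used in [2] is $\pi/2-\theta$, so (3) reproduces the spin-one law measured there. In case (a) only one harmonic survives, so the mixture of harmonics reported for $\mathbb P_{3\rm a}$ cannot persist at leading order.

*Selection rules.* Let $\gamma=(1\,2\cdots N)$ and $\iota(k)=N+1-k$. These generate the dihedral group $\mathcal D_N$. Call the sites *well spaced* if they can be joined to infinity by mutually non-adjacent paths in every cyclic order. Any configuration is well spaced after a large enough dilation.

**Theorem 2.** In case (a), $e^{2\pi ip/N}$ is an eigenvalue of $U_\lambda(\gamma)$. For aligned data, $p=0$ also requires a nonzero vector fixed by $\mathcal D_N$. The smallest $p$ allowed by these rules is as follows.

- In general it is $0$, with three exceptions. It is $1$ for $[N-1,1]$, it is $1$ for $[2,1^{N-2}]$ with $N$ odd, and it is $N/2$ for $[1^N]$ with $N$ even.
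- For aligned data it is $0$ if $U_\lambda$ has a $\mathcal D_N$-fixed vector. Otherwise it is $1$, except for $[1^N]$, where it is $N/2$ for even $N$ and $N$ for $N\equiv3 \pmod 4$.

Suppose the sites are well spaced, and consider the weights supported in a sufficiently large fixed disc (the mirror-symmetric ones, in the aligned case). Then (a) holds with this smallest $p$ for every weight outside a proper linear subspace.

In particular, the smallest value is attained by positive weights arbitrarily close to $1$. It therefore gives the scaling dimension of the symmetry sector.

**Table I.** The conjecture of [2] and the dimensions given by Theorem 2. Entries that differ from the conjecture are in bold.

| $\lambda$ | Conjecture [2] | Aligned | General |
|---|---|---|---|
| $[2]$ | 5/4 | 5/4 | 5/4 |
| $[1,1]$ | 23/16 | 23/16 | 23/16 |
| $[3]$ | 35/12 | 35/12 | 35/12 |
| $[2,1]$ | 3 | 3 | 3 |
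| $[1^3]$ | 11/3 | 11/3 | **35/12** |
| $[4]$ | 21/4 | 21/4 | 21/4 |
| $[3,1]$ | 339/64 | 339/64 | 339/64 |
| $[2,2]$ | 87/16 | **21/4** | **21/4** |
| $[2,1,1]$ | 363/64 | **339/64** | **21/4** |
| $[1^4]$ | 111/16 | **87/16** | **87/16** |

The general rule is the cylinder rule of [1]. The value $11/3$ comes from the mirror symmetry of aligned points, which removes the spin-zero term.

*Four points without weights.* The conjecture also fails for the unweighted observables. Here $\mathbb P_{4\rm s}=\sum_\sigma\mathbb P_\sigma$. In $\mathbb P_{4\rm m2}$ the coefficient of $\mathbb P_\sigma$ is $2$ if $\sigma$ preserves the pairing $12|34$, and $-1$ otherwise.

**Theorem 3.** Take $w=1$ and four sites on the imaginary axis at heights $0,\ s,\ bs,\ (b+1)s$. If the integers $s$ and $b$ exceed absolute constants, then

$$\liminf_{r\to\infty}\ \mathbb P_{4\rm m2}(z)/\mathbb P_{4\rm s}(z)\ge 1/4 ,$$

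and both correlators satisfy (3) with $p=0$ and $\Delta_0=21/4$.

The conjecture predicts that this ratio decays as $r^{-3/8}$.

*Method.* We first expand the probability that $2N$ interfaces cross a long annulus. This uses annulus SLE$_6$ [11,12] and the relation of multiple SLE to the Calogero–Sutherland operator found by Cardy [13,14]. The slow modes are the functions which, at imaginary spin, describe spiralling SLE [15]. They are also related to the winding law of Wieland and Wilson [16].

Next we reduce arbitrary lattice states to alternating boundary conditions, using the "faces" of Garban, Pete and Schramm [5]. This gives a finite-rank approximation of the lattice transfer operator. Its error is proportional to the norm of the *signed* state, so it can be iterated through all scales without losing the cancellations. A characteristic-function argument shows that no slow mode has zero normalization.

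*Discussion and outlook.* We have not shown that $\ell$ converges, and the results do not cover bond percolation, three dimensions or the logarithmic observable of [2].

Apart from the symmetric diagram and Theorem 3, we have also not shown that the particular weight $w=1$ avoids the exceptional subspace. For that weight we obtain the upper bound and the dichotomy. For example, the unweighted exponent of $\mathbb P_{2\rm a}$ is either exactly $23/16$ or at least $2$, and the estimate $1.438(4)$ of [2] points to the first alternative. Their estimate $7.00(30)$ for $[1^4]$ suggests instead that the spin-two amplitude is very small or zero for their equally spaced points. Computing such amplitudes remains open.

## References

[1] R. Couvreur, J. L. Jacobsen and R. Vasseur, arXiv:1704.02186.
[2] X. Tan, R. Couvreur, Y. Deng and J. L. Jacobsen, arXiv:1809.06650.
[3] X. Tan, Y. Deng and J. L. Jacobsen, arXiv:2006.10981.
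[4] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
[5] C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).
[6] H. Du, Y. Gao, X. Li and Z. Zhuang, arXiv:2205.15901.
[7] F. Camia and Y. Feng, JHEP **08** (2024) 103.
[8] X. Sun, S. Xu and Z. Zhuang, arXiv:2410.04767.
[9] M. Ang, G. Cai, J. L. Jacobsen, R. Nivesvivat, P. Roux, X. Sun and B. Wu, arXiv:2604.05503.
[10] G. Cai, S. Jin, X. Sun, B. Wu and Z. Zhuang, arXiv:2612.41188.
[11] J. Dubédat, Commun. Math. Phys. **245**, 627 (2004).
[12] D. Zhan, Probab. Theory Relat. Fields **129**, 340 (2004).
[13] J. Cardy, J. Phys. A **36**, L379 (2003).
[14] B. Doyon and J. Cardy, J. Phys. A **40**, 2509 (2007).
[15] C. Huang, E. Peltola and H. Wu, arXiv:2509.22045.
[16] B. Wieland and D. B. Wilson, Phys. Rev. E **68**, 056101 (2003).
[17] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).
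[18] S. Smirnov, C. R. Acad. Sci. Paris **333**, 239 (2001); F. Camia and C. M. Newman, Commun. Math. Phys. **268**, 1 (2006), and Probab. Theory Relat. Fields **139**, 473 (2007).
[19] E. Gwynne, J. Miller and W. Qian, arXiv:1811.00514.
[20] A. Kemppainen and S. Smirnov, Ann. Probab. **45**, 698 (2017).
[21] B. Sutherland, Phys. Rev. A **5**, 1372 (1972); P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), Ch. 11.
[22] J. P. Swanson, arXiv:1701.04963.

---

# Supplemental Material

Section I gives the definitions and the known results that we use. Section II treats a single annulus, Section III the transfer operator, and Section IV the three theorems.

## I. ADDITIONAL DEFINITIONS

Sites are drawn as hexagons, and $\Lambda_R$ is the union of those centered in $|x|\le R$. Put $n=2N$. Fix $\alpha<\alpha'<\Delta_*$, with $\alpha$ larger than every $\Delta_p<\Delta_*$, $p\in\mathbb Z$. A real number $p$ is *slow* if $\Delta_p<\alpha$. Sums over $p$ or $q$ run over slow values only. Constants may depend on $N,\alpha,\alpha'$.

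Besides the Russo–Seymour–Welsh (RSW), FKG and BK inequalities, we use three known results.

**(A) Arms** [4,17]. Let $\pi_j(\rho,R)$ be the probability of $j\ge2$ disjoint crossings of $\Lambda_R\setminus\Lambda_\rho$ in a given non-constant color sequence. For large $\rho$ it lies between constant multiples of $(\rho/R)^{(j^2-1)/12\pm\epsilon}$. It is quasi-multiplicative, and prescribing well-separated landing zones changes it by a bounded factor. In particular,

$$\pi_{n+1}(\rho,R)\le C(\rho/R)^{\alpha'}.\tag{4}$$

**(B) Conformal invariance** [18,19]. Exploration paths converge to SLE$_6$. The full scaling limit is conformally invariant in Jordan domains and Möbius invariant on the sphere. Hence the connections between boundary arcs of an analytic domain have a conformally invariant limit law.

This includes ring domains. Indeed, a conformal map $D\to D'$ of ring domains is a composition of Möbius maps and maps of Jordan domains. To see this, glue $D$ with its inner disc to $D'$ with its outer disc, and uniformize the resulting sphere.

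**(C) Annulus SLE$_6$** [12, Theorem 1.1]. Up to a time change, SLE$_6$ in an annulus of modulus $t$ is the following Loewner flow. The modulus decreases at unit speed, and the angle of the tip is $\sqrt6$ times a Brownian motion. A boundary point at angle $x$ from the tip moves with velocity

$$\cot\frac x2+4\sum_{m\ge1}\frac{\sin mx}{e^{2mt}-1}\qquad\text{or}\qquad 2\sum_{m\ge1}\frac{\sin mx}{\sinh mt},$$

according as it lies on the same circle as the tip or on the other one.

**Polygons.** A *polygon* is a simply connected union of hexagons containing $0$, whose boundary is divided by $n$ marked points into alternately open and closed arcs. Each arc acts as a single site of its color. The marked points are numbered counterclockwise, with an open arc between the first two. They are lifted consecutively to the universal cover of $\mathbb C\setminus\{0\}$.

An *inner* polygon $K$ is a boundary condition for its exterior. We map that exterior onto $|\zeta|>1$ by $g_K(x)\sim x/\operatorname{cap}K$. An *outer* polygon $\Omega$ is a boundary condition for its interior, which we map onto $|\zeta|<1$ by $g_\Omega(x)\sim x/\operatorname{rad}\Omega$.

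In both cases the marked points become real angles $\xi_1<\dots<\xi_n<\xi_1+2\pi$. Define

$$Z(\xi)=\prod_{j<k}\sin^{1/3}\frac{\xi_k-\xi_j}2,\qquad \Theta=\frac1n\sum_k\xi_k,$$

$$M_p(K)=(\operatorname{cap}K)^{\Delta_p}Ze^{ip\Theta},\qquad M_p(\Omega)=(\operatorname{rad}\Omega)^{-\Delta_p}Ze^{-ip\Theta}.$$

A *regular* polygon is some $\Lambda_\rho$ with equally spaced marked points, up to lattice rounding. Rotating the marked points by $s$ adds $s+o(1)$ to $\Theta$. A discrete Fourier transform over finitely many rotations therefore isolates any one term of a sum over slow $p\in\nu+\mathbb Z$.

For $K\subset\Omega$, let $f(K,\Omega)$ be the probability that, for every $k$, the lifted interface from the $k$th marked point of $K$ ends at the $k$th marked point of $\Omega$. Write $\Omega+2\pi m$ for $\Omega$ with its lift shifted by $m$ turns, and set

$$f^\nu(K,\Omega)=\sum_{m\in\mathbb Z}e^{2\pi i\nu m}f(K,\Omega+2\pi m),\qquad \nu\in\mathbb R.$$

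Thus $f^0$ is the probability that corresponding open arcs are joined by $N$ distinct clusters.

## II. CROSSING AN ANNULUS

**Lemma 1.** Fix $L$, and suppose $\Lambda_\rho\subset K\subset\Lambda_{\rho'}$ and $\Lambda_{2\rho'}\subset\Omega\subset\Lambda_{L\rho}$. Let $t,\xi,\xi'$ be the modulus and the lifted inner and outer angles after $\Omega\setminus K$ is mapped to a round annulus. Then, uniformly as $\rho\to\infty$,

$$f^\nu(K,\Omega)=F^\nu(t,\xi,\xi')+o(1).$$

The function $F^\nu$ is bounded by $1$, is continuous in $(\nu,t,\xi,\xi')$, and vanishes when two neighboring angles coincide. The same convergence holds outside two disjoint discs whose radii are comparable to their distance.

*Proof.* By compactness it suffices to treat a sequence of domains $D$, rescaled by $1/\rho$, whose parameters converge and whose inverse uniformizing maps converge locally uniformly. We measure distances in the round annulus.

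The paths from distance $a$ to distance $a'\gg a$ of a boundary point have large extremal length. They therefore all cross a Euclidean annulus of large modulus [20]. By RSW:

(∗) the probability that there is a monochromatic such path is small when $a'/a$ is large, in the limit $\rho\to\infty$.

If two angles merge, (∗) gives $f^\nu\to0$. Otherwise remove the $\epsilon$-collars of both boundaries of the limit domain. This gives an analytic domain $D_\epsilon$ with the same angles, to which (B) applies.

There are countably many outcomes: a lifted matching of inner to outer marked points, or the failure of some interface to cross. Each is certified by finitely many monochromatic paths between arcs of their own color. A matching is certified by $n$ alternating crossings. A failure is certified by a connection between two distinct arcs of one color on the same boundary. So it suffices to extend such paths from $D_\epsilon$ to the corresponding arcs of $D$.

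We use Kesten's fences [17]. An open path arriving at an open arc of $D_\epsilon$ crosses a topological rectangle, of size independent of $\epsilon$, that has this arc as a side. Reveal the successive leftmost disjoint open crossings of the rectangle. Their number is tight by RSW and BK, and every open crossing meets one of them.

When one of them has just been revealed, the sites on its right and in the collar are still independent. By (∗) and duality, with probability tending to $1$ as $\epsilon\to0$, it is joined to $\partial D$ by an open path within distance $\sqrt\epsilon$ of its endpoint. By (∗) again, no crossing ends within $2\sqrt\epsilon$ of a marked point, with probability tending to $1$. Closed arcs are treated in the same way. The extensions stay in simply connected neighborhoods of the arcs, so they preserve lifts.

The outcomes in $D$ and $D_\epsilon$ therefore agree with probability tending to $1$, as $\rho\to\infty$ and then $\epsilon\to0$. The law of the outcome thus converges in total variation, to a limit depending only on the limiting parameters. A diagonal argument gives continuity. ∎

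**Lemma 2.** There is a real continuous function $c_p$ of slow $p$, with $c_0>0$, such that, uniformly in $\nu$, $t\ge1$ and the angles,

$$F^\nu=\sum_{p\in\nu+\mathbb Z}c_p\,e^{-\Delta_pt}Z(\xi)Z(\xi')\,e^{ip(\Theta-\Theta')}+O(e^{-\alpha t}).\tag{5}$$

*Proof.* **The equation.** Explore a short piece of any one of the $2n$ interfaces. By the Markov property, Lemma 1 and (B), $F^\nu$ is a local martingale along the corresponding flow (C). Its real and imaginary parts are thus viscosity solutions of $2n$ backward equations, and hence of their average. The average is uniformly parabolic with smooth coefficients away from collisions, so $F^\nu$ is smooth there.

With $S_k=\sum_{j\ne k}\cot\frac{\xi_k-\xi_j}2$, the averaged equation is

$$\partial_tF^\nu=\tfrac12(\mathcal A+\mathcal A')F^\nu+\beta_t\cdot\nabla F^\nu,\qquad \mathcal A=\frac1n\sum_k(3\partial_k^2+S_k\partial_k).$$

Primes refer to the outer angles. By (C), the components of $\beta_t$ on each circle are the values, at the marked points, of one periodic function with $C^1$ norm $O(e^{-t})$. Hence $\beta_t$ and $\beta_t\cdot\nabla\log(ZZ')$ are both $O(e^{-t})$, even near collisions.

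We have $\partial_k\log Z=S_k/6$ and

$$\sum_kS_k^2=\sum_{j\ne k}\cot^2\frac{\xi_k-\xi_j}2-\frac{n(n-1)(n-2)}3 .$$

These give $\mathcal AZ=-\Delta_0Z$, and

$$\mathcal L:=Z^{-1}(\mathcal A+\Delta_0)Z=\frac1n\sum_k(3\partial_k^2+2S_k\partial_k).$$

**The spectrum.** The operator $\mathcal L$ generates Dyson's circular Brownian motion, which is reversible for the density $Z^4$. Locally its gaps are Bessel processes of dimension $7/3$, and there are no collisions. The mean $\Theta$ is an independent Brownian motion, with $\mathcal Le^{ip\Theta}=-(\Delta_p-\Delta_0)e^{ip\Theta}$.

In the variables $\xi_k-\Theta$, the operator is triangular on symmetric trigonometric polynomials. Its eigenfunctions, the Jack polynomials, form a complete system [21]. The eigenvalues are

$$-\frac1n\Big[3\sum_km_k^2+2\sum_{j<k}(m_j-m_k)\Big],$$

where $m_1\ge\dots\ge m_n$ have sum zero and integer differences. The nonzero eigenvalue closest to $0$ is $-(2+1/n-3/n^2)<-2$.

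By Bernstein's inequality, a normalized eigenfunction of degree $d$ has supremum at most $Cd^C$. Its eigenvalue is of order $d^2$. The eigenfunction expansion therefore converges uniformly at positive times, and the gaps have a bounded time-one transition density with respect to their invariant law.

Let $Q_s=e^{s(\mathcal L+\mathcal L')/2}$. We apply it to functions that are invariant under simultaneous rotation and gain a factor $e^{2\pi i\nu}$ when $\xi$ is shifted by $2\pi$. The slow modes are $e_p=e^{ip(\Theta-\Theta')}$, $p\in\nu+\mathbb Z$, and decay at rate $\Delta_p-\Delta_0$. On their orthogonal complement, $Q_s$ has supremum norm $O(e^{-\delta s})$, where $\delta=\alpha-\Delta_0<1$.

**The perturbation.** Put $G(t)=e^{\Delta_0t}F^\nu/(ZZ')$. Since $F^\nu$ is bounded and vanishes at collisions, it is represented by the diffusion killed at collisions. Transform this diffusion by $ZZ'$, and remove $\beta$ by Girsanov's theorem. For $0\le s\le1$ we obtain $G(t+s)=\mathbb E[\mathcal E\,G(t,\xi_s,\xi'_s)]$, where the process has semigroup $Q$ and $\mathbb E|\mathcal E-1|^2=O(e^{-2t})$. Therefore

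$$|G(t+s)-Q_sG(t)|\le Ce^{-t}\big(Q_s|G(t)|^2\big)^{1/2}.$$

Now $|G(1)|\le C/(ZZ')$ is square integrable for the density $(ZZ')^4$. So $G(2)$ is bounded, and by iteration $G(t)$ is bounded uniformly for $t\ge2$. It follows that $G(t+s)=Q_sG(t)+O(e^{-t})$.

Sum these errors over unit time steps. The coefficient of $e_p$ is $c_pe^{-(\Delta_p-\Delta_0)t}+O(e^{-t})$, and the remaining part of $G$ is $O(e^{-\delta t})$. This is (5).

The limit defining $c_p$ is uniform in $p$, so $c_p$ is continuous. Reflection symmetry gives $c_{-p}=c_p$, and complex conjugation gives $c_{-p}=\overline{c_p}$. For equally spaced angles, (A) gives $F^0\ge e^{-(\Delta_0+o(1))t}$, which forces $c_0>0$. ∎

**Lemma 3.** In the setting of Lemma 1, let $\eta=\operatorname{cap}K/\operatorname{rad}\Omega$. Then

$$f^\nu(K,\Omega)=\sum_{p\in\nu+\mathbb Z}c_pM_p(K)M_p(\Omega)+O(\eta^\alpha)+o(1),\tag{6}$$

and the constant in $O(\eta^\alpha)$ does not depend on $L$.

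*Proof.* We may assume that $\eta$ is small. Let $\phi$ map $\Omega\setminus K$ onto $1<|\zeta|<e^t$. By reflection, $h=\phi\circ g_K^{-1}$ is univalent and nonzero on $C\eta<|\zeta|<1/(C\eta)$.

Koebe's theorem bounds $\zeta h'/h$ on a slightly smaller annulus, and the constant Laurent coefficient of this function is $1$. Hence $\log(h/\zeta)=i\omega+O(\eta)$ in $C^1$ on any fixed annulus, for some real $\omega$. The same holds at the outer boundary, with a constant $\omega'$.

The mean of $\log(\phi(x)/x)$ over a circle does not depend on the radius. Evaluating it near each boundary gives $t=\log(1/\eta)+O(\eta)$ and $\omega-\omega'=O(\eta)$.

So passing from annulus angles to polygon angles changes each term of (5) by a factor $1+O(\eta)$. Since $\alpha<\Delta_0+1$, this proves (6). ∎

## III. THE TRANSFER OPERATOR

A *pattern* at radius $R$ records three things:

- the colors of the outer layer of $\Lambda_R$;
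- which open sites of that layer are connected inside $\Lambda_R$;
- an assignment of the labels $1,\dots,N$ to $N$ distinct connected classes.

Let $\mathcal H_R$ be the space of linear combinations of patterns, with the $\ell^1$ norm. Adding independent sites defines a contraction $T_{\rho R}:\mathcal H_\rho\to\mathcal H_R$. Outcomes in which two labels merge, or a label fails to reach the new outer layer, are discarded. We also admit regular polygons with labelled open arcs as initial patterns. The group $\mathcal S_N$ acts by relabelling and commutes with $T$.

**Outward exploration.** At stage $j\ge1$, follow all interfaces that start on $\partial\Lambda_\rho$, outside $\Lambda_\rho$, until they return or reach $\partial\Lambda_{2^j\rho}$. Stop at the first stage $J$ at which one of the following occurs:

1. Fewer than $n$ interfaces cross.
2. Exactly $n$ cross, and every two neighboring ones touch a common hexagon.

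If $J>j$, either more than $n$ interfaces cross at stage $j$, or one sector between them contains two disjoint crossings. Both give $n+1$ arms. By (4),

$$\mathbb P(J\ge j)\le C\,2^{-\alpha'j}.\tag{7}$$

In case 1 no pattern survives. In case 2 the hexagons along the crossing interfaces contain a circuit. Together with all that they enclose, they form an inner polygon $K$, whose marked points are the tips of the interfaces. We have $\operatorname{cap}K\asymp2^J\rho$, and the sites outside $K$ are unexplored.

A pattern at radius $\rho$ then either dies inside $K$ or passes its labels to the $N$ open arcs of $K$. From then on it acts exactly as that labelled polygon. For a polygon used as an initial pattern we put $J=0$.

**Inward exploration.** The same procedure run inward from $\partial\Lambda_R$ stops at a stage $J'$ that obeys (7), as long as the radii stay large. In case 2 it gives an outer polygon $\Omega$ with $\operatorname{rad}\Omega\asymp2^{-J'}R$. A surviving pattern at radius $R$ is then determined by the colors in $\Lambda_R\setminus\Omega$ and the labels received by the open arcs of $\Omega$.

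**Amplitudes.** For a pattern $u$ at radius $\rho$, a slow integer $p$ and $\sigma\in\mathcal S_N$, set

$$a_p(u)(\sigma)=\rho^{-\Delta_p}\,\mathbb E\big[M_p(K);\ \text{the open arcs of }K\text{ receive }\sigma(1),\dots,\sigma(N)\text{ counterclockwise}\big].$$

Here the marking of $K$ starts at the arc labelled $\sigma(1)$. Extend $a_p$ linearly. By (7), $|a_p(u)|\le C\|u\|$.

Moving the marking by one open arc adds $2\pi/N$ to $\Theta$. So $a_p$ is an $\mathcal S_N$-equivariant map into

$$W_p=\{a:\mathcal S_N\to\mathbb C\ :\ a(\sigma\gamma)=e^{2\pi ip/N}a(\sigma)\},\qquad |a|^2=\frac1N\sum_\sigma|a(\sigma)|^2.$$

For real $u$ we have $a_{-p}=\overline{a_p}$.

**Lemma 4.** Let $\rho\to\infty$ with $L=R/\rho$ bounded. Uniformly in $u\in\mathcal H_\rho$:

(i) There are linear maps $B_p:W_p\to\mathcal H_R$, of norm at most $C$, such that

$$\Big\|T_{\rho R}u-\sum_{p\in\mathbb Z}c_pL^{-\Delta_p}B_pa_p(u)\Big\|\le\big(CL^{-\alpha}+o(1)\big)\|u\|.\tag{8}$$

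(ii) $c_p>0$ for every slow real $p$.

(iii) $a_p(T_{\rho R}u)=L^{-\Delta_p}a_p(u)+o(\|u\|)$ for every slow integer $p$.

*Proof of (i).* By linearity, take $u$ to be a single pattern. Let $m=\lfloor\log_2L\rfloor$ and run both explorations.

The events $\{J\ge j\}$ and $\{J'\ge m-j\}$ depend on disjoint sets of sites. By (7), $\mathbb P(J+J'\ge m)\le C(m+1)2^{-\alpha'm}\le CL^{-\alpha}$.

For $j+j'<m$, the explorations stopped at $J=j$ and $J'=j'$ are independent, and $\Omega\setminus K$ is unexplored. A labelling of $\Omega$ has probability $f^0(K,\Omega)$ if its cyclic order is that of $K$, and probability zero otherwise. Insert (6). Since $\eta\asymp2^{j+j'}/L$, the errors add up to at most

$$C\sum_{j,j'}2^{-\alpha'(j+j')}\big(2^{j+j'}/L\big)^\alpha+o(1)\le CL^{-\alpha}+o(1).$$

Extending the main terms to all $j$ and all $j'\le m$ costs another $O(L^{-\alpha})$, and makes them factorize. The inner factor is $\rho^{\Delta_p}a_p(u)$. The outer factor is the expectation of $M_p(\Omega)$ times the resulting pattern, and we call it $R^{-\Delta_p}B_p$. By (7), $B_p$ is bounded.

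*Proof of (ii).* Start from a regular polygon $K_0$ of radius $\rho$, and run its $n$ interfaces until they reach $\partial\Lambda_R$. If all of them do, let $H$ be the filled polygon that they generate, with lifts inherited from $K_0$. Otherwise set $M_p(H)=f^\nu(H,\Omega)=0$.

For a regular outer polygon $\Omega$ of radius $L'R$, the Markov property gives $f^\nu(K_0,\Omega)=\mathbb E f^\nu(H,\Omega)$. Apply (6) to both sides and isolate $p=\nu$ by rotating $\Omega$. Let $\rho\to\infty$ and then $L'\to\infty$. For small $|p|$ we have $c_p>0$ by continuity, so at fixed $L$

$$\mathbb E M_p(H)=M_p(K_0)+o(\rho^{\Delta_p}).\tag{9}$$

We now extend (9) to all real $p$. Divide it by $(2R)^{\Delta_p}$ and put $y=\operatorname{cap}H/2R<1$. The left side becomes

$$\mathbb E\big[y^{\Delta_0}Z\ e^{ip\Theta-(3p^2/n^2)\log(1/y)}\big].$$

This is the Fourier transform of a finite positive measure, namely a mixture of Gaussians. Near $p=0$ it converges to the transform of a single Gaussian. By Lévy's theorem the measures are tight. Every subsequential limit has Gaussian moments, and so equals that Gaussian. Hence (9) holds for every real $p$.

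Next compute $\mathbb EM_p(H)$ by the inward exploration. When this produces $\Omega$, the interfaces from $K_0$ can leave $\Omega$ only through its marked points. They then follow the interfaces already revealed. So the set $H$ is determined by the revealed sites, and its lifted marking is determined by the matching between $K_0$ and $\Omega$. Summing over lifts produces $f^p(K_0,\Omega)$. As in (i),

$$R^{-\Delta_p}\,\mathbb EM_p(H)=\sum_{q\in p+\mathbb Z}c_qb_qR^{-\Delta_q}M_q(K_0)+O(L^{-\alpha})+o(1),$$

with bounded numbers $b_q$ that do not depend on the marking of $K_0$.

Use (9) on the left, and isolate $q=p$ by rotating $K_0$. This gives

$$1-c_pb_p=O(L^{\Delta_p-\alpha})+o(1).$$

Taking $L$ large shows that $c_p\ne0$. Since $c_p$ is real and continuous and $c_0>0$, it is positive.

*Proof of (iii).* Let $\Omega$ be a regular outer polygon of radius $L'R$ with labels $\sigma$. Consider the probability, extended linearly in $u$, that each label of $u$ is joined to the equally labelled arc of $\Omega$, in distinct clusters. By the outward half of the proof of (i), it equals

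$$\sum_pc_p\,\rho^{\Delta_p}a_p(u)(\sigma)M_p(\Omega)+\big[O((LL')^{-\alpha})+o(1)\big]\|u\|.$$

The same quantity can be computed from $T_{\rho R}u$. Subtract the two expressions and isolate $p$ by rotating $\Omega$:

$$c_p\big[a_p(T_{\rho R}u)-L^{-\Delta_p}a_p(u)\big]=\big[O(L'^{\,\Delta_p-\alpha})+o(1)\big]\|u\|.$$

Let $\rho\to\infty$ and then $L'\to\infty$, and use (ii). ∎

For a real state $u$, write $u_R$ for its image at radius $R$, and put $A_p(R)=|a_p(u_R)|$. The next lemma is a Poincaré–Perron argument.

**Lemma 5.** Either $\|u_R\|\le R^{-\Delta_*+o(1)}$, or there is a slow integer $p\ge0$ such that

- $\|u_R\|\le CA_p(R)$ for all large $R$, with $C$ independent of $u$;
- $A_q(R)=o(A_p(R))$ for $|q|\neq p$;
- $R^{\Delta_p}A_p(R)$ is slowly varying.

*Proof.* Assume that $u_R$ never vanishes, since otherwise the first alternative holds. Choose $\beta<\alpha$ larger than $\Delta_p$ for every slow integer $p$. Fix $L$ so large that $L^{\Delta_p-\beta}\le1/2$ for these $p$, and that Lemma 4 gives, for large $R$,

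$$A_p(LR)=L^{-\Delta_p}A_p(R)+o(\|u_R\|),\tag{10}$$

$$\|u_{LR}\|\le C\sum_pL^{-\Delta_p}A_p(R)+L^{-\beta}\|u_R\|.\tag{11}$$

Along $R=L^k$, let $\chi_k=\|u_R\|/\sum_pA_p(R)$.

If $\chi_k\to\infty$, then (11) gives $\|u_R\|\le R^{-\beta+o(1)}$.

Otherwise, (10) and (11) give $\chi_{k+1}\le(1+o(1))(C+\chi_k/2)$ whenever $\chi_k$ lies in a fixed bounded range. Hence $\limsup\chi_k\le2C$, and the error in (10) is $o(\sum_pA_p)$.

For each $p$, consider the ratio $\sum_{|q|\le p}A_q\big/\sum_{|q|>p}A_q$. Fix $\epsilon>0$. For large $k$, the ratio grows by a fixed factor at each step while it lies in $[\epsilon,1/\epsilon]$, and it cannot return from above $1/\epsilon$. It therefore tends to $0$ or to $\infty$. So a single pair $\pm p$ dominates.

Lemma 4(iii) is uniform for bounded ratios of radii. This extends the conclusion to all $R$ and gives slow variation. Finally, $\alpha$ and $\beta$ may be taken arbitrarily close to $\Delta_*$, and the amplitudes do not depend on this choice. ∎

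## IV. PROOFS OF THE THEOREMS

The sites $x_k$ and the weight $w$ define a real state $X_R\in\mathcal H_R$, in which the cluster of $x_k$ has label $k$. Let $d_\lambda=\dim U_\lambda$. By Schur orthogonality,

$$\Pi=\frac{d_\lambda}{N!}\sum_\sigma\varphi(\sigma)\,\sigma$$

is an orthogonal projection in every unitary representation. Its range lies in the $\lambda$-isotypic component, and it is nonzero exactly when $\lambda$ occurs.

Take $R=r/3$. For two patterns, place one at $0$ and the mirror image of the other at $z$. Let $\langle\cdot,\cdot\rangle$ be the probability that equal labels are joined and different labels are not, extended bilinearly. Then $|\langle u,u'\rangle|\le\|u\|\|u'\|$, and

$$\mathbb P_\lambda(z)=\frac{N!}{d_\lambda}\,\langle u_R,u_R\rangle,\qquad u=\Pi X.\tag{12}$$

**Proof of Theorem 1.** The first alternative of Lemma 5 gives (b). In the second alternative we claim that

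$$\langle u_R,u_R\rangle=(2-\delta_{p0})\,c_p\,9^{-\Delta_p}A_p(R)^2\,[\cos2p\theta+o(1)].\tag{13}$$

By (12) and Lemmas 4(ii) and 5, this gives (a).

Put $\rho=R/L$. Choose a real combination $\tilde u$ of boundedly many labelled regular polygons of radius $\rho$, with $\|\tilde u\|\le CA_p(\rho)$, such that

$$a_q(\tilde u)=a_q(u_\rho)+o(A_p(\rho))\quad\text{for all slow integers }q .$$

This is possible by Fourier inversion in the rotation angle. By (8) and Lemma 5,

$$\|u_R-T_{\rho R}\tilde u\|\le\big(CL^{\Delta_p-\alpha}+o(1)\big)A_p(R).$$

It therefore suffices to compute the pairing of $\tilde u$ with itself, letting $r\to\infty$ and then $L\to\infty$.

The region outside the two discs of radius $\rho$ is mapped to a round annulus by a Möbius map $\phi$. For $|x|=\rho$,

$$\phi(x)=\frac x\rho\,\big(1+O(L^{-1})\big),\qquad \phi(z-\bar x)=\frac{z^2}{\rho\,\bar x}\,\big(1+O(L^{-1})\big).$$

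Thus $e^t=(3L)^2(1+O(L^{-1}))$. The marked angles of the second polygon keep their order and are shifted by $2\theta+O(L^{-1})$. Each angular error depends only on the polygon concerned. Lemmas 1 and 2 then give the pairing as

$$\sum_qc_q\,e^{-\Delta_qt}e^{-2iq\theta}\,\big(a_q(\tilde u)+\varepsilon_q,\ a_q(\tilde u)+\varepsilon'_q\big)+\big[O(L^{-2\alpha})+o(1)\big]\|\tilde u\|^2,$$

where $(\cdot,\cdot)$ is the Hermitian product of $W_q$ and $|\varepsilon_q|,|\varepsilon_q'|\le C\|\tilde u\|/L$.

Divide by $A_p(R)^2\sim L^{-2\Delta_p}A_p(\rho)^2$. The terms $q=\pm p$ give (13). The other terms contribute $O(L^{2(\Delta_p-\Delta_0-1)})+o(1)$, and the remainder contributes $O(L^{2(\Delta_p-\alpha)})+o(1)$. Both vanish in the limit, uniformly in $\theta$. ∎

**Proof of Theorem 2.** We have $a_p(u_R)=\Pi\,a_p(X_R)$. By Frobenius reciprocity, $\lambda$ occurs in $W_p$ exactly when $e^{2\pi ip/N}$ is an eigenvalue of $U_\lambda(\gamma)$. If it is not, $a_p(u_R)=0$ for all $R$.

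The mirror reverses the order of the arcs and sends $\Theta$ to $\pi-\Theta$. For aligned data, $a=a_p(X_R)$ therefore satisfies

$$a(\sigma\iota)=(-1)^p\,\overline{a(\sigma)}.\tag{14}$$

For $p=0$, this makes $a$ invariant under right multiplication by $\mathcal D_N$. Then $\Pi a=0$ unless $U_\lambda$ has a $\mathcal D_N$-fixed vector. This proves the selection rules.

To evaluate them we use the classification in [22], which builds on work of Klyachko and of Kraśkiewicz and Weyman:

- The eigenvalue $1$ is absent from $U_\lambda(\gamma)$ exactly for $[N-1,1]$, for $[2,1^{N-2}]$ with $N$ odd, and for $[1^N]$ with $N$ even.
- The eigenvalue $e^{2\pi i/N}$ is absent exactly for $[N]$, for $[1^N]$ with $N>2$, and for $[2,2]$ and $[2,2,2]$.

The last two diagrams occur in the permutation representation on perfect matchings. Since $\mathcal D_N$ preserves the matching of opposite points, they have $\mathcal D_N$-fixed vectors. For $[1^N]$ we have $U(\gamma)=(-1)^{N-1}$ and $U(\iota)=(-1)^{\lfloor N/2\rfloor}$. The stated values follow, and all of them are slow.

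Now let $p$ be the smallest allowed value. By Lemma 5, the weights that fail to attain it are those for which $\|u_R\|=O(R^{-\Delta_p-\epsilon})$ for some $\epsilon>0$. They form a linear subspace, and we must show that it is proper.

Let $\rho$ be large. Well-spaced sites can be wired to the open arcs of any labelled regular polygon of radius $\rho$: take paths in the required cyclic order and reroute them outside a fixed box. Color the wires and the open arcs open, and the rest of $\Lambda_\rho$ closed. A multiple of the indicator of this coloring is a weight whose state acts exactly as that polygon.

Real combinations of such weights realize, up to $o(1)$, any prescribed amplitude in $W_p$ (any real one, if $p=0$). After symmetrization they realize any such amplitude obeying (14). For $p>0$ these amplitudes span $W_p$ over $\mathbb C$. For $p=0$ they span the right $\mathcal D_N$-invariant functions. In every case we can choose one with $\Pi a\ne0$.

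We thus obtain, at arbitrarily large $\rho$, an initial state $u$ with $\|u\|\le C_1|a_p(u)|$, where $C_1$ does not depend on $\rho$. Its amplitudes with $|q|<p$ vanish at all radii. For a large fixed $L$, (8) therefore gives

$$\|u_{LR}\|\le L^{-\Delta_p}\big(CA_p(R)+\tfrac12\|u_R\|\big).$$

Together with (10), this keeps $\|u_R\|/A_p(R)$ bounded along $R=L^k\rho$, provided $\rho$ is large enough. So $p$ is the dominant mode. ∎

**Proof of Theorem 3.** The state $X_R$ is now positive, and $\|X_R\|$ is the probability that the four labels survive to radius $R$. Let $\pi_1(s)$ be the one-arm probability, and let $\pi_4,\pi_6,\pi_8$ refer to alternating arms. Gluing well-separated arms by (A), RSW and the generalized FKG inequality [17] gives, for $R\gg bs$,

$$\|X_R\|\ge c\,\pi_1(s)^4\,\pi_4(s,bs)^2\,\pi_8(bs,R).\tag{15}$$

So $p=0$ dominates in Lemma 5, and $\sum_\sigma a_0(X_R)(\sigma)\ge c\|X_R\|$ for large $R$, with $c$ absolute.

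By (14), $a_0(X_R)$ depends only on the unoriented cyclic order. There are three such orders, indexed by which labels are opposite. Let $q(R)$ be the fraction of the total amplitude carried by the order in which $1$ is opposite $2$.

On that event, take open paths in $K$ from each $x_k$ to its arc. Join the first two by the segment $[x_1,x_2]$ and the last two by $[x_3,x_4]$. The two resulting curves have alternating endpoints on $\partial K$, so they intersect. The four paths are disjoint, and so are the two segments. Hence a path from one pair meets the segment of the other pair.

Three distinct clusters then cross the annulus with radii $2s$ and $bs/3$ around that segment, which gives six alternating arms. This event and survival to radius $R$ depend only on $\Lambda_R$. By independence in disjoint annuli, their joint probability is at most

$$C\,\pi_1(s)^4\,\pi_4(s,bs)\,\pi_6(s,bs)\,\pi_8(bs,R).$$

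The amplitude of any one pattern is bounded. Comparing with (15) and using (A),

$$\limsup_{R\to\infty}q(R)\le C\,\frac{\pi_6(s,bs)}{\pi_4(s,bs)}\le \frac Cb .$$

Normalize $a_0(X_R)$ to a probability vector $(q_1,q_2,q)$ on the three orders. Its projection on the trivial representation has squared norm $1/3$. For $\mathbb P_{4\rm m2}=2\,\mathbb P_{[2,2]}$, the projection $\Pi$ is onto $(-1,-1,2)/\sqrt6$, and gives squared norm $(1-3q)^2/6$.

For large $b$ this is bounded below, so $p=0$ dominates for $\Pi X$ as well. Equations (12) and (13), with $d_{[2,2]}=2$, now give

$$\frac{\mathbb P_{4\rm m2}(z)}{\mathbb P_{4\rm s}(z)}=\frac12\big(1-3q(r/3)\big)^2+o(1).$$

This exceeds $1/4$ for large $r$ once $b$ is large enough. ∎
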